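\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal C}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}
\title{Which subfactors have a continuum limit?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every subfactor defines quantum spin chains. We show that these chains have a relativistic continuum limit, with charged fields localised in half-lines, if and only if the subfactor has amenable standard invariant. In the amenable case the limit can be made Poincar\'e or M\"obius covariant, with positive energy, and its Jones--Wassermann inclusions give back the standard invariant. In the nonamenable case every chain obeys an inequality that every relativistic theory violates, whatever Hamiltonians, states or renormalisation maps are used. For reflection positive isotropic transfer matrices we prove a quantitative version of the obstruction, with no assumption that a limit exists.
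\end{abstract}
\maketitle

\section{Introduction}

A subfactor supplies the kinematics of a quantum spin chain, and a well tuned spin chain is supposed to look like a quantum field theory from far away. A field theory in turn supplies subfactors: in a charged sector, the observables on one side of a point sit inside the commutant of those on the other side (\cite{Wa}). Jones hoped to go all the way round this circle, and so build a conformal field theory directly from an arbitrary subfactor.

His own candidate for the limit was obtained by doubling spins, and he showed in \cite{Jnogo} that its rotations can be discontinuous. Kliesch and K\"onig \cite{KK} showed that this is generic, and \cite{Jscale} studies the transfer matrices and Hamiltonians that survive. These results concern one way of taking a limit, and other ways do succeed in examples (\cite{ZW,OS}). One would like to know whether the subfactor itself can be at fault. We will see that it can, and exactly when.

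\begin{theorem}\label{main}
The spin chains of an extremal subfactor of finite index have a relativistic continuum limit, in the sense of Definitions \ref{theory} and \ref{limit}, if and only if its standard invariant is amenable, that is, its index is the square of the norm of its principal graph. In that case there are both Poincar\'e and M\"obius covariant limits whose Jones--Wassermann inclusions recover the standard invariant.
\end{theorem}

Thus there is a limit for every subfactor of finite depth, including the Asaeda--Haagerup and extended Haagerup subfactors. There is none for an $A_\infty$ subfactor of index greater than $4$, and none for the quantum $SO(3)$ chain of \cite{Jscale} when $d>3$.

The theorem does not solve the problem of constructing a local chiral conformal field theory from a subfactor. Our chains are open, our limits have a vacuum vector, and our fields are localised in half-lines, as the operators that create kinks are. Fields on opposite sides of a point commute, but we ask for neither a stress tensor nor observables in bounded regions. Asking so little strengthens the negative half of the theorem and limits the positive half. Moreover the positive half is a limit of large multiplicities, and does not come from one translation invariant Hamiltonian. Chiral theories for the Haagerup subfactor have recently been found by quite different methods (\cite{Ri,Hu,DJX}), as have non-unitary ones for a Haagerup--Izumi series (\cite{ER}). We know of no general unitary construction.

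The obstruction is easy to describe. Cut a chain in two and measure the charge on the left. Adding one kink makes this charge take a step of a random walk on the fusion graph. If the subfactor is not amenable, the step is irreversible by a definite amount, no matter how the charge is distributed. So an observer at the cut can tell whether a kink has gone past. In a relativistic theory one can average over boosts and take a kink past a point with an arbitrarily small disturbance of the vacuum.

Longo and Roberts \cite{LR} proved that unitarily braided categories are amenable, which covers the sectors of finite statistics of a conformal net. Kinks need not be braided, and indeed theories satisfying our continuum axioms exist for \emph{every} subfactor. What fails is the approximation by chains. The inequality behind this is a finite form of the link between amenability and invariant means found by Popa \cite{Po,Po2} and, through Poisson boundaries, by Izumi \cite{Iz} and Neshveyev and Yamashita \cite{NY}. For the converse we combine the random matrices on a graph of Guionnet, Jones and Shlyakhtenko \cite{GJS} with Shlyakhtenko's Fock spaces \cite{Sh1,Sh2}, replacing Gaussian matrix entries by free Fermi fields. M\"obius covariant nets on a full Fock space, without a subfactor, appear in \cite{DLR}.

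In the last section we drop the assumption of a relativistic limit and use only the mirror symmetries of the square lattice. If the subfactor is not amenable, the amplitude for taking a kink across one correlation length $\xi$ is at most a constant times $(\log\xi)^{-1/2}$, with the same constant for all reflection positive isotropic transfer matrices. So kinks decouple from every massive scaling limit. This should be compared with the discontinuity of the Potts transition for $Q>4$ (\cite{DGHMT}), which concerns one integrable family of Temperley--Lieb weights. The analytic input is the argument for the sliding scale infrared bound of Aizenman and Duminil-Copin \cite{AD}, which we repeat in the form needed.

\section{Continuum limits of spin chains.}

\subsection{Definitions.}

Let $\C$ be a rigid $C^*$-tensor category with simple unit, direct sums and subobjects, generated by a symmetrically self-dual object $X$ of dimension $\delta$. Equivalently we are given the positive definite spherical planar algebra $P_n=\Hom(1,X^n)$. We write tensor products of objects by juxtaposition. The cup is $R:1\to XX$, with $R^*R=\delta$. The spherical trace is $\Tr$, its normalisation is $\tr$, and $\|T\|_2^2=\tr(T^*T)$.

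For simple objects $a,b$, of dimensions $d_a,d_b$, put $\Gamma_{ab}=\dim\Hom(b,Xa)$. This matrix is symmetric and has norm at most $\delta$. Set
$$\kappa=1-\|\Gamma\|/\delta .$$
The category is \emph{amenable} if $\kappa=0$, a condition independent of the generator (\cite{HI}). For an extremal subfactor $N\subset M$ we take $X={}_NL^2(M)_N$. Then $\delta$ is the index and $\|\Gamma\|$ is the square of the norm of the principal graph.

The state spaces will be objects $F=\bigoplus_a a\otimes H_a$ of the completion $\Hilb(\C)$. Here $H_a=\Hom(a,F)$ is a separable Hilbert space, the sector of charge $a$. A \emph{vacuum} is an isometry $\Omega:1\to F$.

A \emph{left field} is a morphism $u:XF\to F$ with $u=(R^*\otimes1)(1\otimes u^*)$. A \emph{right field} is a morphism $v:FX\to F$ with $v=(1\otimes R^*)(v^*\otimes1)$. Thus the adjoint of a field is the same field with its leg bent. The two fields \emph{commute} if $u(1\otimes v)=v(u\otimes1)$.

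A word $\phi_1\cdots\phi_k$ containing $l$ left fields and $k-l$ right fields defines a map $X^lFX^{k-l}\to F$: apply $\phi_k$ first, and let each field absorb the nearest $X$ on its own side. Composing with $1\otimes\Omega\otimes1$ and $\Omega^*$ gives the \emph{correlation function}
$$\langle\phi_1\cdots\phi_k\rangle\in\Hom(X^k,1).$$

We allow two spacetimes, each with a transitive group $G$. One is the Minkowski plane with the connected Poincar\'e group. The other is the strip $\mathbb R\times(0,\pi)$ swept out by an open chain, with the universal cover of $PSL_2(\mathbb R)$ acting on both light cone coordinates. In either case the stabiliser of a point is a one-parameter group of \emph{boosts}. Let $G_0$ be the group of translations in the first case, and $G$ in the second.

The group $G_0$ is generated by the elements that are contracted to the identity under conjugation by a given non-trivial boost or by its inverse. So we have Mautner's lemma: \emph{in a continuous unitary representation of $G$, an eigenvector of a non-trivial boost is fixed by $G_0$.}

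\begin{definition}\label{theory}
A \emph{relativistic theory} with charges $\C$ consists of $F$, a vacuum $\Omega$, a continuous unitary representation $V$ of $G$ by morphisms of $F$, and for each point $p$ a set $\mathcal L(p)$ of left fields and a set $\mathcal R(p)$ of right fields, such that:
\begin{enumerate}
\item $V$ has positive energy and fixes $\Omega$, and the projection onto the $G_0$-invariant part of $F$ is $\Omega\Omega^*$.
\item Conjugation by $V(g)$ takes $\mathcal L(p)$ to $\mathcal L(gp)$ and $\mathcal R(p)$ to $\mathcal R(gp)$.
\item $\mathcal L(p)$ commutes with $\mathcal R(p)$. If $p'$ is spacelike to the right of $p$ then $\mathcal L(p)\subset\mathcal L(p')$ and $\mathcal R(p)\supset\mathcal R(p')$.
\item The vectors $u(1\otimes\Omega)$, $u\in\mathcal L(p)$, and the vectors $v(\Omega\otimes1)$, $v\in\mathcal R(p)$, have the same closed complex span in $\Hom(X,F)$, and this span contains an isometry.
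\end{enumerate}
\end{definition}

The last condition is a weak Reeh--Schlieder property. It says that the charges in $X$ are present and can be created from either side.

A \emph{chain} is a product $A_0A_1\cdots A_m$ of objects of $\C$, with a vacuum. Grouping the spins of $X^n$ into blocks gives a chain. Conversely, for a proper subfactor every object of $\C$ embeds in a power of $X$, so each $A_j$ can be thought of as part of a block of spins. We identify a real number $x$ with the point $(0,x)$ at time zero.

\begin{definition}\label{limit}
A relativistic theory is a \emph{continuum limit} if it has the following property. Choose $x_1<\cdots<x_m$ and finitely many fields from each $\mathcal L(x_j)$ and each $\mathcal R(x_j)$. Then there is a sequence of chains $A_0\cdots A_m$, with a left field on $A_0\cdots A_{j-1}$ for each field chosen from $\mathcal L(x_j)$ and a right field on $A_j\cdots A_m$ for each field chosen from $\mathcal R(x_j)$, whose correlation functions converge to those of the chosen fields.
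\end{definition}

No relation between successive chains is required. Their vacua need not be ground states of anything, and their fields need not be uniformly bounded.

\subsection{An inequality for chains.}

Let $Z$ be an object of $\C$. A \emph{probe} with spectator $Z$ is a bounded family of self-adjoint elements $\eta_c\in\End(Zc)$, for $c$ in $\C$, which is natural:
$$\eta_{c'}(1\otimes T)=(1\otimes T)\eta_c\qquad\text{for } T:c\to c'.$$
It may be prescribed freely on simple objects.

Let $AB$ be a chain with two sites, and let $\mu(a)$ be the probability in the state $\Omega$ that $A$ has charge $a$. Since $\Omega$ is a sum of cups $1\to a\bar a$ tensored with multiplicity vectors,
\begin{equation}\label{mean}
(1_Z\otimes\Omega^*)(\eta_A\otimes1_B)(1_Z\otimes\Omega)
=\sum_a\mu(a)(\id\otimes\tr_a)(\eta_a).
\end{equation}
We call this element $\mu(\eta)\in\End(Z)$.

If $\eta$ has spectator $X$ then $\eta'_c=\eta_{Xc}$ is a probe with spectator $XX$. It makes the same measurement after a kink has been added. Put $\rho=\delta^{-1/2}R$.

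\begin{lemma}\label{irreversible}
For every probability measure $\mu$ on the simple objects there is a probe $\eta$ with spectator $X$ and norm at most $1$ such that
$$\rho^*\big(\mu(\eta)\otimes1_X-\mu(\eta')\big)\rho\ \geq\ 2\kappa .$$
\end{lemma}

\begin{proof}
Let $e_a^b$ be the projection of $Xa$ onto its $b$-isotypic part. Put
$$\nu(a,b)=\mu(a)\tr(e_a^b)=\mu(a)\frac{\Gamma_{ab}\,d_b}{\delta\,d_a}.$$
Let $f(a,b)$ be the sign of $\nu(a,b)-\nu(b,a)$, and let $\eta_a=\sum_bf(a,b)e_a^b$. Then
$$\rho^*(\mu(\eta)\otimes1)\rho=\sum_{a,b}\nu(a,b)f(a,b).$$

On $XXa$ the operator $\eta'_a$ equals $f(b,c)$ where $Xa$ has charge $b$ and the total charge is $c$. The range of $\rho\otimes1_a$ has total charge $a$, and compressing $1\otimes e_a^b$ to this range gives $\tr(e_a^b)$. Hence
$$\rho^*\mu(\eta')\rho=\sum_{a,b}\nu(a,b)f(b,a).$$
The difference of the two sums is
\begin{align*}
\sum_{a,b}|\nu(a,b)-\nu(b,a)|
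&\geq\sum_{a,b}\Big(\sqrt{\nu(a,b)}-\sqrt{\nu(b,a)}\Big)^2\\
&=2-\frac2\delta\sum_{a,b}\Gamma_{ab}\sqrt{\mu(a)\mu(b)}\ \geq\ 2\kappa .\qedhere
\end{align*}
\end{proof}

Call $U:XAB\to ABX$ a \emph{bypass} if it is a finite sum $\sum_iu_i\otimes v_i^*$ with arbitrary $u_i:XA\to A$ and $v_i:BX\to B$. It is drawn like a transfer matrix whose horizontal string is missing at the cut. For a probe $\eta$ with spectator $X$, let $O=\eta_A\otimes1_B$ and $O'=\eta'_A\otimes1_B$. Naturality, applied to each $u_i$, gives
\begin{equation}\label{intertwine}
(O\otimes1_X)(1_X\otimes U)=(1_X\otimes U)\,O'.
\end{equation}

\begin{proposition}\label{inequality}
For every chain $AB$, every vacuum and every bypass,
$$\|U(1\otimes\Omega)-\Omega\otimes1\|_2+\|U^*(\Omega\otimes1)-1\otimes\Omega\|_2\ \geq\ 2\kappa .$$
\end{proposition}

\begin{proof}
Consider the unit vectors
$$\alpha=(1_{XX}\otimes\Omega)\rho,\qquad \beta=(1_X\otimes\Omega\otimes1_X)\rho .$$
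The two terms in the statement are $\epsilon_1=\|(1\otimes U)\alpha-\beta\|$ and $\epsilon_2=\|(1\otimes U^*)\beta-\alpha\|$. Take $\eta$ from Lemma \ref{irreversible}, and take the matrix element of \eqref{intertwine} between $\alpha$ and $\beta$. The left side is within $\epsilon_1$ of
$$\beta^*(O\otimes1)\beta=\rho^*(\mu(\eta)\otimes1)\rho,$$
and the right side is within $\epsilon_2$ of $\alpha^*O'\alpha=\rho^*\mu(\eta')\rho$.
\end{proof}

\subsection{The obstruction.}

\begin{theorem}\label{nogo}
If a relativistic theory with charges $\C$ is a continuum limit, then $\C$ is amenable.
\end{theorem}

\begin{proof}
Fix a point $x$ at time zero. By condition (4) there are complex linear combinations $u$ of fields in $\mathcal L(x)$ and $v$ of fields in $\mathcal R(x)$ for which $u(1\otimes\Omega)$ and $v(\Omega\otimes1)$ are as close as we like to the same isometry. So we can arrange that
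$$b=(\Omega^*\otimes1)\,v^*u\,(1\otimes\Omega)\in\End(X)$$
is invertible. Let $D=V(g)$ for a non-trivial boost $g$ about $x$. Put $u_j=D^ju(1\otimes D^{-j})$, $v_j=D^jv(D^{-j}\otimes1)$ and
$$U_n=\frac1n\sum_{j=1}^nv_j^*u_j\,(b^{-1}\otimes1).$$

By Mautner's lemma and the mean ergodic theorem, the averages $E_n=\frac1n\sum_{j=1}^nD^j$ converge strongly to $\Omega\Omega^*$. Therefore, in $2$-norm,
\begin{align*}
U_n(1\otimes\Omega)&=(E_n\otimes1)\,v^*u(1\otimes\Omega)\,b^{-1}\longrightarrow\Omega\otimes1,\\
U_n^*(\Omega\otimes1)&=((b^*)^{-1}\otimes E_n)\,u^*v(\Omega\otimes1)\longrightarrow1\otimes\Omega .
\end{align*}

Given $\epsilon>0$, fix $n$ so that both errors are less than $\epsilon$. The squares of the errors are affine functions of finitely many two and four point functions of fields in $\mathcal L(x)$ and $\mathcal R(x)$. Replace these fields by their approximations on chains $A_0A_1$. Then $U_n$ becomes a bypass, and far enough along the sequence its two errors are still less than $\epsilon$. Proposition \ref{inequality} gives $\kappa<\epsilon$.
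\end{proof}

\begin{remark}
The proof uses one cut, correlation functions of at most four fields, and one symmetry that preserves both sides of the cut and fixes only the vacuum. Nothing else about the dynamics matters.
\end{remark}

For the Temperley--Lieb planar algebra with $\delta\geq2$ we have $\|\Gamma\|=2$. For the quantum $SO(3)$ planar algebra $\mathcal Q$ of \cite{Jscale} with $d\geq3$ we have $\|\Gamma\|=3$. The smaller admissible parameters give finitely many simple objects. Together with Theorem \ref{existence} below this proves:

\begin{corollary}
The Temperley--Lieb chains have a relativistic continuum limit if and only if $\delta\leq2$, and the chains of $\mathcal Q$ have one if and only if $d\leq3$.
\end{corollary}

\section{A continuum limit for every amenable subfactor.}

\subsection{The theory.}\label{fock}

We start from the one-particle space $h$ of a free Majorana field. On the plane we take the massive field, and on the strip the massless field with reflecting ends, which unfolds to the chiral field on the circle. We use the following standard facts (see \cite{BL,Wa}).

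As a real Hilbert space $h$ is the space of real square integrable Cauchy data. It carries a positive energy representation of $G$ with no vector of energy zero. Let $h_L(x)$ consist of the data supported to the left of $x$, and let $h_R(x)$ be $i$ times the data supported to the right. These real subspaces are each other's symplectic complements, each has dense complex span, and their modular groups are the boosts about $x$. They extend by covariance to families $h_L(p)$ and $h_R(p)$, monotone as in Definition \ref{theory}(3).

For any $\C$, amenable or not, put
$$F=\bigoplus_{k\geq0}h^{\otimes k}\otimes X^k .$$
Let $\Omega$ be the inclusion of the term $k=0$, and let $G$ act on each copy of $h$. For $f\in h$ the left field $u(f):XF\to F$ is the sum of a creation and an annihilation operator. The first puts $f\otimes X$ at the left end of a tensor. The second pairs $f$ with the leftmost copy of $h$ and caps the incoming $X$ with the leftmost $X$. The right field $v(f)$ does the same at the right end. Set
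$$\mathcal L(p)=\{u(f):f\in h_L(p)\},\qquad \mathcal R(p)=\{v(g):g\in h_R(p)\}.$$

\begin{proposition}
This is a relativistic theory with charges $\C$.
\end{proposition}

\begin{proof}
The commutator of $u(f)$ and $v(g)$ vanishes on all terms with $k>0$, and on the term $k=0$ it is proportional to $\operatorname{Im}\langle f,g\rangle$. This gives locality. Both spans in condition (4) are $h\otimes1_X$. The other conditions are inherited from $h$.
\end{proof}

Consider a word in these fields with test vectors $f_1,\dots,f_k$. Its letters correspond to the $k$ legs of an element of $\Hom(X^k,1)$. So a pairing $\pi$ of the letters is also a pairing of the legs. Let $c(\pi)$ be its number of crossings, counted in the order of the legs. If $c(\pi)=0$ let $D_\pi\in\Hom(X^k,1)$ be the corresponding diagram of caps. Write $f_\pi$ for the product of the $\langle f_i,f_j\rangle$ over the pairs $i<j$ of $\pi$, the inner product being linear on the right. An annihilation operator can only remove the factor at its own end of a tensor, so the correlation function is
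\begin{equation}\label{free}
\sum_{c(\pi)=0}f_\pi D_\pi .
\end{equation}

On the exterior algebra of $h$, let $\ell(f)$ and $r(f)$ be left and right exterior multiplication by $f$, each plus its adjoint. Now any factor can be removed, with a sign for each factor passed. The vacuum expectation of the corresponding word is therefore
\begin{equation}\label{fermi}
\sum_\pi(-1)^{c(\pi)}f_\pi .
\end{equation}
Fermions live on chains. We will use the category to suppress the crossings in \eqref{fermi} and to supply the diagrams in \eqref{free}.

\subsection{Boxes on a loop.}

Let $\Phi$ be a finite set of simple objects and $n$ a positive integer. Put
$$Y=\bigoplus_{a\in\Phi}a\otimes\mathbb C^{n_a},\qquad n_a=\lfloor nd_a\rfloor .$$
Give $\Hom(XY,Y)$ the inner product $n\Tr(s^*t)$. The map
$$t\mapsto t^\sharp=(R^*\otimes1)(1\otimes t^*)$$
is an antiunitary involution, because $\Tr$ is spherical. Choose an orthonormal basis $t_1,\dots,t_q$ fixed by it. For a pairing $\pi$ of $2k$ legs define
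$$w(\pi)=\sum(\id\otimes\tr_Y)\big(t_{i_1}(1_X\otimes t_{i_2})\cdots(1_{X^{2k-1}}\otimes t_{i_{2k}})\big)\in\Hom(X^{2k},1),$$
where the sum is over indices that agree on each pair. The picture is a closed $Y$ loop carrying $2k$ boxes, with their $X$ legs pointing outwards.

\begin{lemma}\label{planar}
If $\C$ is amenable, there is a sequence of choices of $(\Phi,n)$ along which $w(\pi)\to D_\pi$ for every $\pi$ without crossings, and $w(\pi)\to0$ for every other $\pi$.
\end{lemma}

\begin{proof}
By a diagonal argument it suffices to treat the pairings of at most $2k$ legs, up to a given error. We first fix $\Phi$ and let $n\to\infty$.

The tensor $\sum_it_i\otimes t_i^\sharp$ is the same for all complex orthonormal bases. We compute it with the basis of elements
$$(nd_b)^{-1/2}\,s^*\otimes E_{\beta\alpha}.$$
Here $a,b\in\Phi$, the morphism $s$ runs through a maximal orthogonal family of isometries $b\to Xa$, and $E_{\beta\alpha}$ is an $n_b\times n_a$ matrix unit. The involution transposes the matrix unit and changes $s^*$ in a way that does not depend on $n$.

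So $w(\pi)$ is a sum, over a finite set independent of $n$, of fixed morphisms with scalar coefficients. Each coefficient is $n^{-k}d(Y)^{-1}$ times one factor $n_a$ for every closed loop of matrix indices. There are $k+1-2\gamma$ such loops, where $\gamma$ is the genus of the surface obtained by gluing the sides of a $2k$-gon according to $\pi$. Since $d(Y)$ has order $n$, we get $w(\pi)=O(n^{-2\gamma})$. This tends to zero if $\pi$ has a crossing.

The same basis gives
\begin{equation}\label{complete}
\sum_it_i^*t_i=\sum_{b\in\Phi}\frac{n_b}{nd_b}\,e^b\ \leq\ 1,
\end{equation}
where $e^b$ is the $b$-isotypic projection of $XY$. Since $t_i=t_i^\sharp$,
\begin{equation}\label{adjacent}
\sum_it_i(1\otimes t_i)=(R^*\otimes1)\Big(1\otimes\sum_it_i^*t_i\Big),
\qquad \sum_it_it_i^*\leq\delta .
\end{equation}

Now let $\pi$ have no crossings. Then the expression under the trace, summed over the indices, has norm at most $\delta^{k/2}$. This follows by applying, one pair at a time, the inequality
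$$\Big\|\sum_ix_iTy_i\Big\|\leq\Big\|\sum_ix_ix_i^*\Big\|^{1/2}\,\|T\|\,\Big\|\sum_iy_i^*y_i\Big\|^{1/2}.$$

Call $a\in\Phi$ \emph{interior} if the ball of radius $2k$ about $a$ in the graph $\Gamma$ lies in $\Phi$. Restrict the incoming $Y$ to the interior summands. Every charge that can then occur along the loop lies in $\Phi$, so \eqref{complete} acts as $1+O(1/n)$ wherever it appears. Removing adjacent pairs successively by \eqref{adjacent}, we find that the restricted expression is $D_\pi\otimes1+O(1/n)$. It follows that
$$\limsup_{n\to\infty}\|w(\pi)-D_\pi\|\ \leq\ 2\delta^{k/2}\,
\frac{\sum_{a\in\Phi\text{ not interior}}d_a^2}{\sum_{a\in\Phi}d_a^2}.$$
The F{\o}lner characterisation of amenability (\cite{Po,HI}) says that, for each $k$, this ratio can be made arbitrarily small by the choice of $\Phi$.
\end{proof}

\subsection{The chains.}

\begin{theorem}\label{existence}
If $\C$ is amenable, the theories of subsection \ref{fock} are continuum limits.
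\end{theorem}

\begin{proof}
Let $x_1<\cdots<x_m$ and finitely many vectors $f\in h_L(x_j)$, $g\in h_R(x_j)$ be given. The points cut space into $m+1$ intervals. Choose real spaces $K_0,\dots,K_m$ of Cauchy data, of finite even dimension and supported in these intervals, whose sum contains every $f$ and every $ig$.

Take $Y$ and $t_1,\dots,t_q$ as above. We work on the exterior algebra of $h\otimes\mathbb C^q$, and write $\Pi$ for its parity operator and $\varepsilon_1,\dots,\varepsilon_q$ for the standard basis of $\mathbb C^q$. We have
$$\ell(\xi)\ell(\xi')+\ell(\xi')\ell(\xi)=2\operatorname{Re}\langle\xi,\xi'\rangle,
\qquad r(i\xi)=i\,\ell(\xi)\Pi .$$
So the operators $\ell(\xi)$ with $\xi\in(K_0\oplus\cdots\oplus K_{j-1})\otimes\mathbb R^q$ generate a full matrix algebra $\mathfrak B_j$. It contains $\ell(f\otimes\varepsilon_i)$ for the chosen $f\in h_L(x_j)$, and it commutes with $r(g\otimes\varepsilon_i)$ for the chosen $g\in h_R(x_j)$.

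The algebra generated by $\mathfrak B_{m+1}$ and $\Pi$ is finite dimensional. Let $S$ be the Hilbert space it generates from the Fock vacuum. The nested matrix algebras give a factorisation $S=S_0\otimes\cdots\otimes S_m$ in which $\mathfrak B_j$ acts as $\End(S_0\otimes\cdots\otimes S_{j-1})$ for $1\leq j\leq m$. Regard each $S_j$ as a multiple of the unit object, and put
$$A_0=YS_0,\qquad A_j=S_j\quad(0<j<m),\qquad A_m=S_m\bar Y .$$
The vacuum is the normalised cup $1\to Y\bar Y$ tensored with the Fock vacuum. Let $t_i':\bar YX\to\bar Y$ be $t_i^*$ rotated through half a turn. We replace $u(f)$ and $v(g)$ by
$$\sum_it_i\otimes\ell(f\otimes\varepsilon_i)\qquad\text{and}\qquad\sum_ir(g\otimes\varepsilon_i)\otimes t_i' .$$
These are left and right fields on the required parts of the chain.

In a correlation function the two vacua close the $Y$ and $\bar Y$ strings into one loop, and each $t_i'$ slides round it to become $t_i$. By \eqref{fermi} the correlation function is therefore
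$$\sum_\pi(-1)^{c(\pi)}f_\pi\,w(\pi).$$
By Lemma \ref{planar} this converges to \eqref{free}.
\end{proof}

\subsection{Recovering the subfactor.}

Fix a point $p$ in the theory of subsection \ref{fock}. Let $\mathcal K(a,b)$ be the space of morphisms $aF\to bF$ that commute with $\mathcal R(p)$. The von Neumann algebra $\mathcal A=\mathcal K(1,1)$ consists of the neutral observables to the left of $p$. Define $\tilde{\mathcal A}$ in the same way with left and right exchanged. Both algebras act on every sector $H_a$, by representations that we call $\pi_a$.

\begin{theorem}\label{JW}
$\mathcal A$ is a factor of type $\mathrm{III}_1$, and there is a fully faithful unitary tensor functor $a\mapsto\sigma_a$ from $\C$ to the endomorphisms of $\mathcal A$. The Jones--Wassermann inclusion $\pi_a(\mathcal A)\subset\pi_a(\tilde{\mathcal A})'$ is isomorphic to $\sigma_{\bar a}(\mathcal A)\subset\mathcal A$.
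\end{theorem}

\begin{proof}
By \cite{GJS,BHP} we may realise $\C$ as a full category of extremal bimodules over a $\mathrm{II}_1$ factor $\mathcal N$. Then $F$ is a bimodule and $\Omega$ is a central vector. Let $\mathcal M$ be generated by the left action of $\mathcal N$ and the operators $u(f)(\xi\otimes\,\cdot\,)$, where $f\in h_L(p)$ and $\xi$ is a bounded vector of $X$. Define $\tilde{\mathcal M}$ similarly on the right. The two algebras commute, and induction on the degree shows that $\Omega$ is cyclic for each.

As in \cite{Sh1,Sh2}, Wick products show that the Tomita operator of $\mathcal M$ sends
$$(f_1\otimes\xi_1)\cdots(f_k\otimes\xi_k)\quad\text{to}\quad(f_k\otimes\bar\xi_k)\cdots(f_1\otimes\bar\xi_1)$$
when the $f_i$ lie in $h_L(p)$. Its adjoint is given by the same formula when they lie in $h_R(p)$. The two subspaces are symplectic complements, so the closures of these two maps are adjoint to each other, and they are the Tomita operator and its adjoint. Hence the modular group is the group of boosts, the modular conjugation $J$ exchanges left and right fields, and $\mathcal M'=\tilde{\mathcal M}$. By Mautner's lemma the fixed algebra of the boosts on $\mathcal M$ is $\mathcal N$.

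Let $a\neq0$, and write it as $e\,L^2(\mathcal N)^k$ as a right module, with $e$ a projection in $M_k(\mathcal N)$. Then $\mathcal K(a,a)$ is the relative commutant of the left action of $\mathcal N$ in $eM_k(\mathcal M)e$. On this algebra the boosts are the modular group of a faithful state, and their fixed algebra is
$$\mathcal N'\cap eM_k(\mathcal N)e=\End(a).$$
In particular $\mathcal A$ has a faithful normal state with trivial centraliser. It contains the non-scalar element $u(f)u(f)^*$ for $f\neq0$, so it is a $\mathrm{III}_1$ factor (\cite{Lo}).

The centre of $\mathcal K(1\oplus a,1\oplus a)$ is fixed by the modular group, so it lies in the centre of $\End(1\oplus a)$. Every simple $c$ is contained in some $X^k$, and a product of $k$ left fields restricts to a non-zero element of $\mathcal K(c,1)$. Thus the centre is trivial. In this type III factor the projections onto $1$ and $a$ are equivalent, so there is a unitary $W_a\in\mathcal K(a,1)$. We take $W_1=1$ and put
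$$\sigma_a(T)=W_a(1_a\otimes T)W_a^* .$$
Sending $t:a\to b$ to $W_b(t\otimes1)W_a^*$ makes this a faithful unitary tensor functor, with tensorator $W_{ab}(1_a\otimes W_b^*)W_a^*$.

By Frobenius reciprocity the functor is full provided $\Hom(\id,\sigma_a)=0$ for every simple $a\neq1$. This space is finite dimensional, since $\sigma_a$ has a conjugate. It is isomorphic to
$$\{y\in\mathcal K(1,a):\ yT=(1\otimes T)y\text{ for all }T\in\mathcal A\},$$
which is invariant under the boosts. If it is non-zero it contains an eigenvector $y$. Then $y\Omega\in\Hom(1,aF)\cong H_{\bar a}$ is an eigenvector too, non-zero because $\Omega$ is cyclic for $\tilde{\mathcal M}$. This contradicts Mautner's lemma.

Finally, averaging over the unitaries of $\mathcal N$ shows that $\mathcal A\Omega$ is dense in the space $H_1$ of central vectors. So $\mathcal A$ is in standard form on $H_1$, with commutant $J\mathcal AJ=\tilde{\mathcal A}$. The unitary $W_{\bar a}$ identifies $H_a\cong\Hom(1,\bar aF)$ with $H_1$. It intertwines the actions of $\tilde{\mathcal A}$ and turns the action of $\mathcal A$ into $\sigma_{\bar a}$.
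\end{proof}

For a subfactor $N\subset M$, the functor carries the algebra structure of $X=L^2(M)$ to $\sigma_X$. This gives an extension of $\mathcal A$ with the original standard invariant. So Theorem \ref{main} follows from Theorems \ref{nogo}, \ref{existence} and \ref{JW}.

\begin{remark}
On the strip, the vacuum character is the Poincar\'e series of the planar algebra:
$$\Tr_{H_1}e^{-\beta L_0}=\sum_k\frac{\dim P_k}{(2\sinh(\beta/2))^k}.$$
It converges for large $\beta$, but when $\delta>1$ it diverges for small $\beta$. This is one measure of the distance from a rational conformal field theory.
\end{remark}

\section{Isotropic transfer matrices.}

\subsection{Massive phases.}

Let $S$ be any symmetrically self-dual object of $\C$. Let $L\in\Hom(1,S^4)$ be self-adjoint, invariant under rotation through a quarter turn, and positive as an operator on $SS$. We place $L$ at each vertex of the square lattice, so that a row is a transfer matrix as in \cite{Jscale}. Neither the Yang--Baxter equation nor positivity of the individual weights is assumed. We label the faces by $\mathbb Z^2$.

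Let $\mathcal D_n$ be a sequence of closed networks of value $1$ which agree with the lattice in larger and larger squares about the face $0$. We assume that they are closed off symmetrically: each of the two axes and two diagonals through $0$ cuts $\mathcal D_n$ into a vector and its adjoint. (A vertex on a diagonal is cut as $L^{1/2}L^{1/2}$.) The horizontal axis gives a chain $F_n$ with vacuum $\Omega_n$, whose cuts include the faces $(x,0)$.

For a probe $\eta$ with spectator $Z$ let $O_\eta(x)\in\End(ZF_n)$ be $\eta_A\otimes1$, where $A$ is the part of the chain to the left of $(x,0)$. More generally, given faces $y$ and $z$, join them to the outside of $\mathcal D_n$ by disjoint arcs. Surround $\mathcal D_n$ by a $Z$ loop, and insert $\eta$ along each arc, acting on the loop and on the strings that the arc meets. Call the value of this diagram $G_n(y,z)$.

By naturality the arcs can be moved across vertices. Any two such pairs of arcs are isotopic if their outer ends are allowed to slide. So $G_n$ is well defined, and on the horizontal axis
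\begin{equation}\label{axis}
G_n((x,0),(x',0))=\tr\big((1\otimes\Omega_n^*)O_\eta(x)O_\eta(x')(1\otimes\Omega_n)\big).
\end{equation}

Let $\theta$ be one of the four reflections. Then $G_n(\theta y,\theta z)=\overline{G_n(y,z)}$. If the faces $y_i$ lie in one closed half-plane of $\theta$, we can draw their arcs there. Then $(G_n(\theta y_i,y_j))_{ij}$ is a Gram matrix, so $G_n$ is reflection positive.

\begin{definition}
The networks define a \emph{phase of mass at least $m>0$} if:
\begin{enumerate}
\item the distribution of the charge to the left of $(x,0)$ converges to a probability measure $\mu$ independent of $x$;
\item for every probe with $\mu(\eta)=0$, $G_n(y,z)$ converges to a function $G(y-z)$ with $G(y)=O(e^{-m|y|})$.
\end{enumerate}
Here $|\cdot|$ is the maximum norm, and the implied constant is arbitrary.
\end{definition}

Consider the maps $U=\sum_iu_i\otimes1\otimes v_i^*:XF_n\to F_nX$ with $\|U\|\leq1$, where the $u_i$ act to the left of $(-r,0)$ and the $v_i$ to the right of $(r,0)$. Let $K_n(r)$ be the supremum, over these $U$, of the least singular value of
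$$b=(\Omega_n^*\otimes1)\,U\,(1\otimes\Omega_n)\in\End(X).$$
The \emph{kink amplitude} is $K(r)=\limsup_nK_n(r)$. It bounds the correlation of any left and right fields of norm one that are separated by the interval $[-r,r]$.

\begin{theorem}\label{transfer}
There is an absolute constant $C$ such that, if $\C$ is not amenable, every phase of mass at least $m$ satisfies
$$K(r)\ \leq\ \frac{C\delta}{\kappa}\left(\frac{\log(2/mr)}{\log r}\right)^{1/2}
\qquad\text{for }2\leq r\leq1/m .$$
\end{theorem}

In particular $K(r)\to0$ as $m\to0$ with $mr$ fixed, however $S$ and $L$ are varied.

\subsection{An infrared bound.}

The letter $C$ will denote absolute constants.

\begin{lemma}\label{infrared}
Let $G:\mathbb Z^2\to\mathbb R$ be invariant under the four reflections and reflection positive for each, with $G(y)=O(e^{-m|y|})$. Let $I$ be the set of even integers in $[-r,r]$, where $2\leq r\leq1/m$. Then
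$$\frac1{|I|^2}\sum_{x,x'\in I}G(x-x',0)\ \leq\ C\,G(0)\,\frac{\log(2/mr)}{\log r}.$$
\end{lemma}

\begin{proof}
We follow \cite{AD}. Put $\hat G(p)=\sum_yG(2y)e^{ip\cdot y}$ for $p\in[-\pi,\pi]^2$. For fixed $p_2$, reflection positivity makes
$$x\mapsto\sum_jG(x,2j)e^{ip_2j}\qquad(x\geq0)$$
the moment sequence of a positive measure. By the decay of $G$, the measure is supported in $[-e^{-m},e^{-m}]$. Keeping the even moments, we find that $\hat G(\,\cdot\,,p_2)$ is a positive mixture of the functions
$$\frac{1-\lambda^2}{1-2\lambda\cos p_1+\lambda^2},\qquad0\leq\lambda\leq e^{-2m}.$$
So $\hat G$ is non-negative and decreasing in $|p_1|$, while $(\cosh2m-\cos p_1)\hat G$ is increasing in $|p_1|$. The same holds for $p_2$.

Apply this argument to the diagonal reflections and the lattice spanned by $(2,2)$ and $(2,-2)$. It shows that $\hat G(p)+\hat G(p+(\pi,\pi))$ is decreasing in $|p_1-p_2|\in[0,\pi]$ when $p_1+p_2$ is fixed. For $0\leq t\leq\pi$ and $|p'|\leq t/2$ we obtain
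\begin{equation}\label{turn}
\hat G(t,0)\leq\hat G(\tfrac t2,\tfrac t2)+\hat G(\pi-\tfrac t2,\pi-\tfrac t2)\leq2\hat G(p').
\end{equation}

Write $s=|p|$, and suppose first that $m+s\leq1$. If $m+s\leq|p'|\leq\pi/2$, the two monotonicity properties and \eqref{turn} give
$$(m+s)^2\hat G(p)\leq(m+s)^2\hat G(s,0)\leq C|p'|^2\hat G(2|p'|,0)\leq C|p'|^2\hat G(p').$$
Divide by $|p'|^2$ and integrate over these $p'$. Since $\int\hat G=4\pi^2G(0)$,
$$\hat G(p)\leq\frac{C\,G(0)}{(m+s)^2\log(2+\frac1{m+s})}.$$
If $m+s>1$ then $s\geq1/2$, and the same bound follows by integrating \eqref{turn}, with $t=s$, over $|p'|\leq1/4$.

The average in the statement is at most $C\int\hat G(p)\min(1,(rp_1)^{-2})\,dp$. The integral of the second factor round the square $|p|=s$ is at most $C\min(s,1/r)$. So the average is at most
$$C\,G(0)\int_0^\pi\frac{\min(s,1/r)\,ds}{(m+s)^2\log(2+\frac1{m+s})}.$$
The range $s\leq1/r$ contributes at most $C\log(2/mr)/\log r$ to the integral. The range $1/r\leq s\leq r^{-1/2}$ contributes at most $C/\log r$, and the rest at most $Cr^{-1/2}$.
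\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
Take $\eta$ from Lemma \ref{irreversible} for the limiting measure $\mu$. Let $O$ and $O'$ be the averages of $O_\eta(x)$ and $O_{\eta'}(x)$ over $x\in I$.

The probes $\eta-\mu(\eta)\otimes1$ and $\eta'-\mu(\eta')\otimes1$ have mean zero and norm at most $2$. The real parts of their two point functions satisfy the hypotheses of Lemma \ref{infrared}. So by \eqref{axis} the upper limits, as $n\to\infty$, of
$$\|O(1\otimes\Omega_n)-\mu(\eta)\otimes\Omega_n\|_2
\quad\text{and}\quad
\|O'(1\otimes\Omega_n)-\mu(\eta')\otimes\Omega_n\|_2$$
are both less than $\epsilon=C(\log(2/mr)/\log r)^{1/2}$.

Each $U$ in the definition of $K_n(r)$ is a bypass at every cut $x\in I$, so \eqref{intertwine} holds for the averages $O$ and $O'$. Compose it on the right with $1_{XX}\otimes\Omega_n$ and on the left with $1_X\otimes\Omega_n^*\otimes1_X$. Since $\|U\|\leq1$, for large $n$ and all such $U$ we get
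$$\big\|(1\otimes b)\big(\mu(\eta)\otimes1-\mu(\eta')\big)\big\|_2\leq2\epsilon .$$
On the other hand $|\rho^*T\rho|\leq\delta\|T\|_2$ for $T\in\End(XX)$, so Lemma \ref{irreversible} gives
$$\|\mu(\eta)\otimes1-\mu(\eta')\|_2\geq2\kappa/\delta .$$
Hence the least singular value of $b$ is at most $\delta\epsilon/\kappa$.
\end{proof}

\end{document}
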